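\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Trop}{\R\cup\{-\infty\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\title{On valuated matroids without an R-minor representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Husi\'c, Loho, Smith and V\'egh constructed a family $\cF_n$ of rank-four valuated matroids on $2n$ elements and proved that none of its members is R-minor when $n\ge16$. This theorem underlies their refutation of the Matroid Based Valuation Conjecture.

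We give a short proof that uses only basis exchange and linear programming duality for matroid intersection. It works directly with an arbitrary representation and needs no minimal counterexample. It applies to every $n\ge6$, which is best possible, and it yields a valuated matroid on ten elements that is not R-minor.
\end{abstract}

\section{Introduction}

Valuated matroids, due to Dress and Wenzel~\cite{DW}, assign values to the bases of a matroid in a way that respects basis exchange. They are a basic object of discrete convex analysis~\cite{Murota}. A function $f\colon\binom Vd\to\Trop$, not identically $-\infty$, is a \emph{valuated matroid} if for all $X,Y\in\binom Vd$ and $x\in X\setminus Y$ there is $y\in Y\setminus X$ with
\begin{equation}\label{eq:exchange}
f(X)+f(Y)\le f(X-x+y)+f(Y+x-y).
\end{equation}

\paragraph{R-minor valuated matroids}
Many examples come from matching into an ordinary matroid.

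\begin{definition}[R-minor, R-induced~\cite{HLSV}]
Take a bipartite graph $G=(V\cup W,U;E)$ with $V\cap W=\emptyset$, weights $c\in\R^E$, and a matroid $\M$ of rank $d+|W|$ on $U$. For $X\in\binom Vd$, an \emph{$X$-matching} is a matching that covers exactly $X\cup W$ on one side and exactly a basis of $\M$ on the other. Let $f(X)$ be the largest weight of an $X$-matching, or $-\infty$ if there is none. Such a function $f$ is called \emph{R-minor}, with \emph{representation} $(G,\M,c,W)$. It is \emph{R-induced} if one can take $W=\emptyset$.
\end{definition}

Frank asked whether every valuated matroid is R-induced; see~\cite{HLSV} for the history. Husi\'c, Loho, Smith and V\'egh~\cite{HLSV} showed that the larger class of R-minor functions is closed under minors, duality and induction by networks, and that even this class misses some valuated matroids.

\paragraph{Constructions of substitutes}
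In economics, the corresponding problem is to generate all gross substitutes valuations from simple ones. Ostrovsky and Paes Leme~\cite{OPL} conjectured that weighted matroid rank functions generate them under merge and endowment. Tran~\cite{Tran} ruled out a version without endowment. The full conjecture was disproved in~\cite[Section~7]{HLSV} by a reduction to the theorem considered here.

\subsection{Our contributions}

We give a new proof that the following functions are not R-minor.

\begin{definition}[\cite{HLSV}]
Let $n\ge3$. Divide $[2n]$ into the \emph{pairs} $P_i=\{2i-1,2i\}$, and put
\[
\cH=\{P_i\cup P_j : i\ne j,\ \text{$i$ or $j$ is even}\}.
\]
The family $\cF_n$ consists of the functions $h\colon\binom{[2n]}4\to\Trop$ that vanish outside $\cH$ and satisfy $h(X)<h(P_1\cup P_2)<0$ for every $X\in\cH$ other than $P_1\cup P_2$.
\end{definition}

\begin{theorem}[Main]\label{thm:main}
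Every member of $\cF_n$ is a valuated matroid for $n\ge3$. For $n\ge6$, no member of $\cF_n$ is R-minor.
\end{theorem}

The main theorem of~\cite{HLSV} is this statement with $16$ in place of $6$. The bound $6$ cannot be lowered, since $\cF_n$ has an R-induced member for $n\in\{3,4,5\}$.

\paragraph{Relation to the earlier proof}
The only earlier proof we know is that of~\cite[Sections~4--6]{HLSV}. It selects a counterexample by three minimality criteria and separates two types of dual solution. It treats $W=\emptyset$ using irreducibility under matroid union. It then excludes each type by comparing representations of two unvaluated matroids.

We keep two ideas from that proof: linear programming duality, and uncrossing to attach a set of nodes to each pair $P_i$. In particular, Lemma~\ref{lem:sunflower} is a weighted form of an argument in~\cite[Section~6.4]{HLSV}, including its use of distributivity on a triangle. Here we uncross real dual vectors instead of sets, which retains the gap between $h(P_1\cup P_2)$ and the other negative values. The new step is to add up the weights of optimal matchings over the resulting node sets. This gives $h(P_1\cup P_2)=h(P_1\cup P_3)$, an immediate contradiction. No result of~\cite{HLSV} is assumed.

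\subsection{Organization of the paper}

Section~\ref{sec:potentials} proves three elementary lemmas on the dual solutions of a representation. Section~\ref{sec:main} uses them to prove the second assertion of Theorem~\ref{thm:main}. The first assertion is checked in Appendix~\ref{app:valuated}, and the examples for $n\le5$ are in Appendix~\ref{app:sharp}.

\subsection{Notation}

For vectors $p$ and $p'$, we write $p\vee p'$ and $p\wedge p'$ for the coordinatewise maximum and minimum, and $p(Z)=\sum_{v\in Z}p(v)$. The indicator vector of $Z$ is $\one_Z$, and $\one$ is the all-ones vector. The set of edges with an endpoint in $Z$ is $\delta(Z)$.

Besides linear programming duality, we use three classical facts about matroids; see~\cite[Chapters~39--41]{Schrijver}.
\begin{enumerate}
\item[(F1)] If $B,B'$ are bases and $e\in B\setminus B'$, then $B-e+e'$ and $B'+e-e'$ are both bases for some $e'\in B'\setminus B$.
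\item[(F2)] A basis $B$ has maximum $\omega$-weight if and only if $\omega(e)\ge\omega(e')$ whenever $e\in B$, $e'\notin B$ and $B-e+e'$ is a basis.
\item[(F3)] (Edmonds) The intersection of the independent set polytopes of two matroids on the same ground set has integral vertices.
\end{enumerate}

\section{Dual potentials of R-minor functions}\label{sec:potentials}

Let $f\not\equiv-\infty$ have the representation $(G,\M,c,W)$. We may assume that \emph{every node of $V$ has degree one}. To arrange this, transfer the edges at each $v\in V$ to a new node $\hat v$ of $W$. Then add a coloop $u_v$ to $\M$ and join it to both $v$ and $\hat v$ with weight zero. An $X$-matching must cover $u_v$, so it uses a transferred edge at $\hat v$ exactly when $v\in X$. Hence $f$ is unchanged.

Let $\cN$ be the matroid on $E$ in which a set of edges is independent if its endpoints in $U$ are distinct and independent in $\M$. It has rank $d+|W|$. By the degree assumption, each basis of $\cN$ with exactly one edge at every node of $W$ is an $X$-matching for some $X$. For every $X$ with $f(X)>-\infty$, fix an $X$-matching $B_X$ of weight $f(X)$.

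\begin{definition}
A \emph{potential} is a vector $p\in\R^{V\cup W}$. It defines the edge weights $c^p(vu)=c(vu)+p(v)$, where $v\in V\cup W$ and $u\in U$. For $f(X)>-\infty$, put
\[
K_X=\{p: B_X\text{ has maximum $c^p$-weight among all bases of }\cN\}.
\]
We call $p$ \emph{optimal} if it belongs to some $K_X$. A set $X\in\binom Vd$ is \emph{demanded} at $p$ if it maximizes $f(X)+p(X)$. The latter condition depends only on $p|_V$.
\end{definition}

Since $c^p(B_X)=f(X)+p(X)+p(W)$, we have
\begin{equation}\label{eq:K}
p\in K_X\quad\Longleftrightarrow\quad p\text{ is optimal and $X$ is demanded at }p.
\end{equation}
The next two lemmas are standard in weighted matroid intersection and discrete convexity; compare~\cite{Frank,Murota}.

\begin{lemma}[Duality]\label{lem:dual}
Every $\lambda\in\R^V$ extends to an optimal potential.
\end{lemma}
\begin{proof}
Extend $\lambda$ by zero on $W$. Maximize $c^\lambda\cdot x$ over the base polytope of $\cN$, subject to $x(\delta(w))=1$ for all $w\in W$. The feasible region is a non-empty face of the polytope in (F3) for $\cN$ and a partition matroid. Thus the optimum is attained by an $X$-matching for some $X$, and hence by $B_X$. By linear programming duality, there are multipliers $p(w)$ for the equations such that $B_X$ maximizes
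\[
c^\lambda\cdot x+\sum_{w\in W}p(w)\,x(\delta(w))
\]
over the whole base polytope. Setting $p|_V=\lambda$ gives $p\in K_X$.
\end{proof}

\begin{lemma}[Uncrossing]\label{lem:uncross}
Each $K_X$ is a convex polyhedron closed under $\vee$, $\wedge$ and adding multiples of $\one$.
\end{lemma}
\begin{proof}
By (F2), $K_X$ is defined by inequalities of the form $p(v)-p(v')\ge\alpha$. All three operations preserve such an inequality.
\end{proof}

For $Z\subseteq V\cup W$, let
\[
c_X(Z)=c(B_X\cap\delta(Z))
\]
be the weight that $B_X$ places on $Z$. This is additive in $Z$, and $c_X(V\cup W)=f(X)$.

\begin{lemma}[Equal weights]\label{lem:equal}
Let $p,p'\in K_X\cap K_Y$, and let $Z$ be either $\{v:p(v)\ne p'(v)\}$ or its complement in $V\cup W$. If $p(X\cap Z)=p(Y\cap Z)$, then $c_X(Z)=c_Y(Z)$.
\end{lemma}
\begin{proof}
Suppose that two distinct bases $B,B'$ both maximize $c^p$ and $c^{p'}$, and take $e,e'$ as in (F1). Maximality forces $c^p(e)=c^p(e')$ and $c^{p'}(e)=c^{p'}(e')$. Subtracting these equations shows that $e\in\delta(Z)$ if and only if $e'\in\delta(Z)$. So $B-e+e'$ again maximizes both weights, has the same $c^p$-weight in $\delta(Z)$ as $B$, and is closer to $B'$. By induction, $B_X$ and $B_Y$ have the same $c^p$-weight in $\delta(Z)$. That is,
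\[
c_X(Z)+p(X\cap Z)+p(W\cap Z)=c_Y(Z)+p(Y\cap Z)+p(W\cap Z).\qedhere
\]
\end{proof}

\section{The functions in $\cF_n$ are not R-minor}\label{sec:main}

Let $n\ge6$ and suppose that $h\in\cF_n$ is R-minor. Deleting nodes of $V$ from a representation restricts the function. We keep only $P_1,P_2,P_3,P_4,P_6$, and rename $P_6$ as $P_5$. From now on, $V$ is the union of these five pairs and $h$ is the restricted function. We write subsets of $[5]$ as strings and put $P_I=\bigcup_{i\in I}P_i$.

Let $H$ be the complete graph on $[5]$ with the edges $12$ and $13$ removed. The nodes $4$ and $5$ are adjacent to all other nodes, and every edge lies in a triangle. After multiplying all weights by a positive constant, there is $0<\varepsilon<1$ such that
\begin{equation}\label{eq:h}
h(P_{12})=-\varepsilon,\qquad h(P_{ij})\le-1\ \text{ for each edge $ij$ of }H,\qquad h=0\ \text{ elsewhere}.
\end{equation}
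In particular, $h(P_{13})=0$. We derive a contradiction from~\eqref{eq:h}, using the notation of Section~\ref{sec:potentials} with $f=h$.

\paragraph{Saturating sets}
Let $\B_0=\{X:h(X)=0\}$. We say that $X\in\B_0$ \emph{saturates} $I\subseteq[5]$ if it maximizes $|X\cap P_I|$ over $\B_0$. This maximum is $3$ if $|I|=2$ and $I\ne13$, and it is $\min\{2|I|,4\}$ otherwise. For distinct $i,j,k$, let $X_{i|jk}\in\B_0$ consist of $P_i$ and the smaller elements of $P_j$ and $P_k$. Then:
\begin{itemize}
\item $X_{i|jk}$ saturates $i$, every $I\supseteq ijk$, and those of $ij$ and $ik$ that differ from $13$;
\item $P_{13}$ saturates $1$, $3$, and every $I\supseteq13$.
\end{itemize}

\begin{lemma}\label{lem:saturate}
Let $X\in\B_0$ saturate $I$. Suppose that $0\le t\le\varepsilon$, or that $t=1$ and $I\ne12$. Then a potential $p$ with $p|_V=t\one_{P_I}$ is optimal if and only if $p\in K_X$.
\end{lemma}
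\begin{proof}
By~\eqref{eq:K}, it suffices to show that $X$ is demanded at $p$. As $h\le0$, a better set would have to contain more elements of $P_I$. The only candidate is $P_I$ itself, when $|I|=2$ and $I\ne13$. In that case~\eqref{eq:h} gives $h(P_I)+4t\le3t=h(X)+p(X)$.
\end{proof}

Below, \emph{uncrossing in $K_X$} means using Lemma~\ref{lem:saturate} to place optimal potentials in $K_X$ and then applying Lemma~\ref{lem:uncross}. The result lies in $K_X$, so it is again optimal.

\subsection{Roadmap to the proof}

Section~\ref{sec:split} extends the pairs $P_i$ to disjoint sets $Z_i\subseteq V\cup W$. Section~\ref{sec:weights} shows that, for suitable $I$, the matchings of all sets saturating $I$ place the same weight $g(I)$ on $\bigcup_{i\in I}Z_i$. We then find a number $\gamma$ with
\[
h(P_{1j})=g(1)+g(j)+\gamma-g(1j4)\qquad\text{for }j=2,3,
\]
and check that the right-hand side does not depend on $j$.

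\subsection{Splitting the representation along the pairs}\label{sec:split}

\begin{lemma}\label{lem:sunflower}
There are a potential $z$ and non-negative vectors $a^1,\dots,a^5\in\R^{V\cup W}$ with pairwise disjoint supports such that $z|_V=0$, $a^i|_V=\one_{P_i}$, and the following holds. With $a^I=\sum_{i\in I}a^i$, the potential $z+a^I$ is optimal whenever $|I|\le3$ and $I\notin\{12,123\}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dual}, there is an optimal potential $b$ with $b|_V=\one_V$. It lies in $K_X$ for every $X\in\B_0$. For a node or an edge $I$ of $H$, consider the optimal potentials $p\le b$ with $p|_V=\one_{P_I}$. By uncrossing in $K_X$ for a set $X$ saturating $I$, they form a polyhedron closed under $\vee$. It is non-empty, since it contains $p\wedge b$ for any optimal extension $p$ of $\one_{P_I}$. It therefore has a largest element $q^I$, found by maximizing the sum of the coordinates.

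For distinct edges $ij$ and $ik$ of $H$, we claim that
\begin{equation}\label{eq:meet}
q^{ij}\wedge q^{ik}=q^i.
\end{equation}
Uncrossing in $K_{X_{i|jk}}$ shows that $q^i\vee q^{ij}$, $q^i\vee q^{ik}$ and $q^{ij}\wedge q^{ik}$ are optimal. By maximality, they are at most $q^{ij}$, $q^{ik}$ and $q^i$, respectively. This proves~\eqref{eq:meet}.

Every node of $H$ has degree at least two, so~\eqref{eq:meet} gives $q^j\le q^{ij}$ for every edge $ij$. Consequently, $q^j\wedge q^k\le q^i$ whenever $i$ is a common neighbour of distinct nodes $j$ and $k$. Put $z=q^4\wedge q^5$. As $4$ and $5$ are adjacent to all other nodes, we obtain
\[
q^j\wedge q^k\le z\le q^i\qquad\text{for all $i$ and all }j\ne k.
\]
Hence $q^j\wedge q^k=z$ for all $j\ne k$. The vectors $a^i=q^i-z$ are thus non-negative with disjoint supports, and $z+a^I=\bigvee_{i\in I}q^i$ for $I\neq\emptyset$. The restrictions to $V$ are as required.

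It remains to check optimality, which is clear for $|I|=1$. Uncrossing $q^1$ and $q^3$ in $K_{P_{13}}$ settles $I=\emptyset$ and $I=13$. For an edge $ij$, choose a triangle $ijk$ of $H$. By~\eqref{eq:meet} and distributivity,
\[
z+a^{ij}=q^i\vee q^j=q^{ij}\wedge(q^{ik}\vee q^{jk}).
\]
The right-hand side is optimal, by uncrossing first in $K_{X_{k|ij}}$ and then in $K_{X_{i|jk}}$. Finally, a triple other than $123$ can be written as $ijk$ with $i\in\{4,5\}$. Then $z+a^{ijk}=(z+a^{ij})\vee(z+a^{ik})$ is optimal by uncrossing in $K_{X_{i|jk}}$.
\end{proof}

Let $Z_I$ be the support of $a^I$. It is the disjoint union of the sets $Z_i$ for $i\in I$, and $Z_I\cap V=P_I$. Shortening the step from $1$ to $\varepsilon$ removes the two exceptions in Lemma~\ref{lem:sunflower}.

\begin{lemma}\label{lem:short}
The potential $p^I=z+\varepsilon a^I$ is optimal whenever $|I|\le3$ or $I\supseteq13$.
\end{lemma}
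\begin{proof}
If $I$ is covered by Lemma~\ref{lem:sunflower} and $X$ saturates $I$, then the convex set $K_X$ contains $z$ and $z+a^I$, and hence $p^I$.

For $I=12$, take any optimal potential $p$ with $p|_V=\varepsilon\one_{P_{12}}$. Since $p^1\vee p^2=p^{12}=p^{124}\wedge p^{125}$, we have
\[
p^{12}=\bigl(\bigl((p\vee p^1)\vee p^2\bigr)\wedge p^{124}\bigr)\wedge p^{125}.
\]
None of the four operations changes the restriction to $V$. Each preserves optimality: uncross in $K_{X_{1|24}}$ for $p^1$ and $p^{124}$, and in $K_{X_{2|15}}$ for $p^2$ and $p^{125}$.

Next, $p^{123}=p^{12}\vee p^{23}$ is optimal by uncrossing in $K_{X_{2|13}}$. For every remaining $I\supseteq13$, the potential $p^I$ is the maximum of the $p^{13k}$ with $k\in I\setminus13$, and we uncross in $K_{P_{13}}$.
\end{proof}

\subsection{Comparing $h(P_{12})$ and $h(P_{13})$}\label{sec:weights}

Suppose that $|I|\le3$ or $I\supseteq13$. Then $z,p^I\in K_X$ for every $X\in\B_0$ saturating $I$. These two potentials differ exactly on $Z_I$, and $z|_V=0$. By Lemma~\ref{lem:equal}, the number
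\[
g(I)=c_X(Z_I)\qquad(X\in\B_0\text{ saturating }I)
\]
does not depend on the choice of $X$.

\begin{lemma}\label{lem:twins}
We have $g(124)-g(2)=g(134)-g(3)$.
\end{lemma}
\begin{proof}
If neither $ij$ nor $ik$ is $13$, evaluating on $X_{i|jk}$ gives $g(ij)+g(ik)=g(i)+g(ijk)$. Using $X_{4|12}$ and $X_{4|13}$, and then $X_{2|34}$ and $X_{3|24}$, we get
\begin{align*}
g(124)-g(24)&=g(14)-g(4)=g(134)-g(34),\\
g(24)-g(2)&=g(234)-g(23)=g(34)-g(3).
\end{align*}
Adding the two lines proves the lemma.
\end{proof}

From here on, fix $X=X_{1|24}$ and $Y=X_{2|15}$, and put $\gamma=c_Y(Z_4)$.

\begin{lemma}\label{lem:formula}
For $j\in\{2,3\}$, we have $h(P_{1j})=g(1)+g(j)+\gamma-g(1j4)$.
\end{lemma}
\begin{proof}
Both $P_{13}$ and $Y$ saturate $1235$ and $12345$, so $c_{P_{13}}(Z_4)=g(12345)-g(1235)=\gamma$. As $P_{13}$ also saturates $1$, $3$ and $134$, we get $g(134)=g(1)+g(3)+\gamma$. This is the claim for $j=3$, because $h(P_{13})=0$.

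For $j=2$, we compare the matching of $P_{12}$ with those of $X$ and $Y$. The potential $p^{12}$ lies in $K_X\cap K_Y$, since $X$ and $Y$ saturate $12$. It also lies in $K_{P_{12}}$ by~\eqref{eq:K}, since
\[
h(P_{12})+p^{12}(P_{12})=3\varepsilon=h(X)+p^{12}(X).
\]
We now use $\varepsilon<1$. Let $\eta>0$ be the smallest positive entry of $(1-\varepsilon)a^{12345}$, and set $u^J=p^{12}+\eta\one_{Z_J}$ for $J\subseteq[5]$. The vector $z+a^J$ is at least $p^{12}+\eta\one$ on $Z_J$ and at most $p^{12}$ elsewhere. Therefore
\[
u^J=\bigl(p^{12}\vee(z+a^J)\bigr)\wedge(p^{12}+\eta\one).
\]
By Lemma~\ref{lem:sunflower} and uncrossing, $u^1,u^{124}\in K_X$ and $u^2,u^{125}\in K_Y$.

A set demanded at $p^{12}$ stays demanded at $u^J$ if it contains $P_J$ or is contained in $P_J$, because no set gains more. By~\eqref{eq:K}, the four potentials just listed thus lie in $K_{P_{12}}$. So does $u^{1245}=u^{124}\vee u^{125}$. As $Y\subseteq P_{1245}$, the same observation gives $u^{1245}\in K_Y$.

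Apply Lemma~\ref{lem:equal} to $P_{12}$ and the set $S$ in each row of the following table. In every row, $p,p'\in K_{P_{12}}\cap K_S$ and $P_{12}\cap Z=S\cap Z$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
Z & p,\ p' & S & c_{P_{12}}(Z)=c_S(Z)\\ \hline
Z_1 & p^{12},\ u^1 & X & g(1)\\
Z_2 & p^{12},\ u^2 & Y & g(2)\\
Z_4 & u^{125},\ u^{1245} & Y & \gamma\\
(V\cup W)\setminus Z_{124} & p^{12},\ u^{124} & X & h(X)-g(124)
\end{array}
\]
The four sets $Z$ partition $V\cup W$, so the last column sums to $h(P_{12})$. Since $h(X)=0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:twins} and~\ref{lem:formula} give $h(P_{12})=h(P_{13})$, that is, $-\varepsilon=0$. This contradiction shows that no ten-element function of the form~\eqref{eq:h} is R-minor. Hence no member of $\cF_n$ is R-minor for $n\ge6$. The first assertion of the theorem is Lemma~\ref{lem:valuated}.
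\end{proof}

\appendix

\section{The functions in $\cF_n$ satisfy the exchange axiom}\label{app:valuated}

The following lemma is an instance of a known fact about sparse paving matroids; see~\cite[Appendix~A]{HLSV}. We check it directly.

\begin{lemma}\label{lem:valuated}
Let $n\ge3$. If $h\colon\binom{[2n]}4\to\Trop$ is non-positive and vanishes outside $\cH$, then $h$ is a valuated matroid.
\end{lemma}
\begin{proof}
Let $X,Y$ be $4$-sets and $x\in X\setminus Y$. If $|Y\setminus X|=1$, the only exchange swaps $X$ and $Y$, and~\eqref{eq:exchange} holds with equality. Assume $|Y\setminus X|\ge2$. It suffices to find $y\in Y\setminus X$ such that neither $X-x+y$ nor $Y+x-y$ is in $\cH$.

Let $x'$ be the other element of the pair containing $x$. A set containing exactly one of $x,x'$ is not in $\cH$. If $x'\in Y\setminus X$, we can therefore take $y=x'$. Otherwise $x'\in X$ or $x'\notin Y$. Accordingly, the first or the second of the families
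\[
\{X-x+y:y\in Y\setminus X\},\qquad\{Y+x-y:y\in Y\setminus X\}
\]
avoids $\cH$. The other family has at most one member in $\cH$, because its members pairwise share three elements, whereas distinct members of $\cH$ share at most two. So at most one choice of $y$ fails.
\end{proof}

\section{The bound $n\ge6$ is sharp}\label{app:sharp}

Let $n=5$, with the original numbering of the pairs. Lemma~\ref{lem:valuated}, applied with value $-\infty$ on $\cH$, shows that the $4$-sets outside $\cH$ are the bases of a matroid on $[10]$. Let $\M$ be its principal extension by an element $s$ placed freely on the flat $P_1\cup P_4$; see~\cite[Section~7.2]{Oxley}. Thus, for a $3$-set $T\subseteq[10]$, the set $T+s$ is a basis exactly when $T+v$ is a basis for some $v\in(P_1\cup P_4)\setminus T$.

Take $V=[10]$ and $W=\emptyset$. Join each $v\in V$ to its copy in $\M$ with weight $0$, and join $1\in V$ to $s$ with weight $-1$. The resulting R-induced function $h$ vanishes outside $\cH$. For $X\in\cH$, an $X$-matching must use the edge from $1$ to $s$, so $X$ is $P_1\cup P_2$ or $P_1\cup P_4$. The set $\{2,3,4,s\}$ is a basis, while $\{2,7,8,s\}$ is not. Hence $h(P_1\cup P_2)=-1$ and $h=-\infty$ on the rest of $\cH$, so $h\in\cF_5$. Its restrictions to $[8]$ and $[6]$ are R-induced members of $\cF_4$ and $\cF_3$.

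\end{document}
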